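# A short proof of the spinor determinant formula on translation surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kokotov and Korikov proved that the determinant of the Szegő Laplacian on a translation surface $(X,\omega)$ with simple zeros equals $c\,|\theta[\delta](0)|^2|\tau_B|^{-1}$. We give a short proof that needs no asymptotic analysis at the conical points. Every deformation, including rescaling, is realized by adding to $\omega$ a closed form that vanishes near its zeros. One formula for the variation of the heat trace then gives both the existence of the determinant and its value. The proof covers zeros of any order. For simple zeros we also show that $c$ does not depend on the spin structure.

## 1. The theorem

Let $X$ be a compact Riemann surface of genus $g\ge2$, with a canonical homology basis $a_i,b_i$ (a *marking*), normalized holomorphic differentials $v=(v_1,\dots,v_g)$ and period matrix $\mathbb B$. Let $\omega\ne0$ be a holomorphic one-form with zero set $Z=\{P_1,\dots,P_m\}$, and put $X^\circ=X\setminus Z$. Write $dA$ for the area form of $|\omega|^2$ and $A$ for the total area.

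Let $C$ be a spin bundle, $C^2=K$, with half-integer characteristic $\delta$. As in [1], we assume $h^0(C)=0$. Equivalently $\theta[\delta](0)\ne0$, and in particular $\delta$ is even.

On $X^\circ$ we use flat coordinates, $dz=\omega$, and write sections of $C$ in the frame $\sqrt{dz}$, which is defined up to sign. Let $H$ be the Hilbert space of sections with $\|u\|^2=\int|u|^2dA<\infty$. With $E$ the prime form, the Szegő kernel is
$$S(z,w)=\frac{\theta[\delta]\left(\int_z^w v\right)}{\theta[\delta](0)\,E(z,w)}.$$
The *Szegő Laplacian* $\Delta_S$ is defined in [1, §3] as the self-adjoint extension of $-\partial_z\partial_{\bar z}$ on $C_c^\infty(X^\circ;C)$ whose Green function satisfies
$$G(z,w)=\frac1{\pi^2}\int_X S(z,y)\overline{S(w,y)}\,dA(y),\qquad \partial_wG(z,w)=-\frac1\pi S(z,w).\tag{1}$$
Put $\zeta(s)=\operatorname{Tr}\Delta_S^{-s}$ and $\det\Delta_S=e^{-\zeta'(0)}$. Let $\tau_B$ be the Bergman tau function, recalled in §2.

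**Theorem.** *Let the zeros of $\omega$ have arbitrary fixed orders.*

*(a) The operator $\Delta_S$ exists and is positive with discrete spectrum. There is a constant $\kappa$ such that, for every $N$,*
$$\operatorname{Tr}e^{-t\Delta_S}=\frac A{\pi t}+\kappa+O(t^N)\qquad(t\to0).$$
*The function $\zeta$ extends holomorphically to $\mathbb C\setminus\{1\}$.*

*(b) With $c>0$ locally constant in the moduli of $(X,\omega)$,*
$$\det\Delta_S=c\,|\theta[\delta](0)|^2\,|\tau_B(X,\omega)|^{-1}.$$

*(c) If the zeros are simple, then $c$ depends only on $g$ and the normalization of $\tau_B$.*

**Previous work.** For smooth metrics the corresponding result is the bosonization formula of Bost and Nelson [2]. Kokotov and Korotkin [3] computed the determinant of the scalar Laplacian of $|\omega|^2$. Part (b) for simple zeros is the main theorem of Kokotov and Korikov [1, Theorem 3.7], and theirs is the only proof I know. It uses:

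- weighted Sobolev spaces and asymptotic expansions at the cones;
- the explicit heat kernel of a cone, for the Friedrichs extension;
- a scattering matrix, to pass from that extension to $\Delta_S$;
- variation of resolvent kernels under two kinds of surgery.

**What is new.** The proof below needs none of these four ingredients. The conical points enter the estimates only through the fact that $|\omega|^2$ is bounded above by a smooth metric. In particular, the heat trace expansion follows from the variational formula itself, applied to a rescaling. We use no result of [1] and no known formula for a determinant. Zeros of higher order and the independence of $c$ from $\delta$ go beyond [1, Theorem 3.7]. The separate comparison with the Friedrichs determinant [1, Theorem 3.6] is neither used nor reproved.

**Borrowed ideas.** Expressing the variation of a determinant through the regular part of $\bar\partial^{-1}$ goes back to Quillen [4] and Belavin–Knizhnik [5]. Cut-off deformations and Rellich–Kato theory were applied to scalar conical determinants by Hillairet, Kalvin and Kokotov [6]; see also Liou [7]. Both of these papers still rely on scattering matrices. Deforming $\omega$ by closed forms is standard in Teichmüller dynamics. Lemma 2(i) is a form of Kac's principle of not feeling the boundary [8]. The identity (3) below is also the last step in [1].

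## 2. Standard facts

Besides elliptic regularity and Weyl's law for smooth metrics, parts (a) and (b) use the following four facts. The letter $M$ denotes various positive constants.

**The Szegő kernel** [9]. The kernel $S$ is an antisymmetric meromorphic section of $C\boxtimes C$ whose only pole is the diagonal. The prime form satisfies
$$E(z,w)=(w-z)\left(1-\tfrac1{12}S_B(z)(w-z)^2+O((w-z)^3)\right),$$
where $S_B$ is the Bergman projective connection. We take $S_B$ in flat coordinates, so it is a holomorphic function on $X^\circ$. Write $\theta$ and $\theta_{ij}$ for the value and second derivatives of the even function $\theta[\delta]$ at $0$. Taylor expansion gives
$$S(z,w)=\frac1{w-z}+(w-z)T(z)+O((w-z)^2),\qquad T=\frac{S_B}{12}+\frac12\sum_{i,j}\frac{\theta_{ij}}{\theta}\,\frac{v_iv_j}{\omega^2}.\tag{2}$$

**Period coordinates** [3, §§2–3]. Let $l_k$, for $2\le k\le m$, join $P_1$ to $P_k$ inside the fundamental polygon. The periods $\nu_\gamma=\int_\gamma\omega$, for $\gamma=a_i,b_i,l_k$, are local coordinates on the stratum. Define dual cycles by $a_i^\dagger=-b_i$ and $b_i^\dagger=a_i$, and let $l_k^\dagger$ be a small positive circle about $P_k$. Then $\mathbb B$ and $\tau_B$ are holomorphic, and
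$$\frac{\partial\mathbb B_{ij}}{\partial\nu_\gamma}=\oint_{\gamma^\dagger}\frac{v_iv_j}{\omega},\qquad \frac{\partial\log\tau_B}{\partial\nu_\gamma}=-\frac1{12\pi i}\oint_{\gamma^\dagger}S_B\,\omega .$$
The first equation is Rauch's formula, and the second is the definition of $\tau_B$. Together with the heat equation $d\theta=\frac1{4\pi i}\sum_{i,j}\theta_{ij}\,d\mathbb B_{ij}$, they give
$$\frac{\partial}{\partial\nu_\gamma}\log\frac{\theta^2}{\tau_B}=\frac1{\pi i}\oint_{\gamma^\dagger}T\omega.\tag{3}$$

**Hypoellipticity** [10, §4.4]. A distributional solution of the heat equation on an open subset of $\mathbb R\times\mathbb R^n$ is smooth. A family of solutions that is bounded in the sense of distributions is bounded in $C^\infty$ on compact subsets.

**The Rellich–Kato theorem** [11, Chapter VII, Theorem 3.9 and §4]. Let a Hilbert space $V$ be densely and compactly embedded in $H$. Let $q_\varepsilon$ be a norm-convergent power series of bounded Hermitian forms on $V$, with $q_0(u)=\|u\|_V^2$. Then on one real interval about $0$, all eigenvalues $\lambda_n$ of $q_\varepsilon$ in $H$ and an orthonormal eigenbasis $u_n$ can be chosen analytic in $\varepsilon$. Moreover $\partial_\varepsilon\lambda_n=(\partial_\varepsilon q_\varepsilon)(u_n)$.

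## 3. The operator

Let $W^{1,2}$ be the ordinary Sobolev space of sections of the smooth bundle $C$ over the compact surface $X$. Set
$$V=\{u\in W^{1,2}:\ \|u_{\bar z}\|<\infty\},\qquad Du=u_{\bar z}.$$

**Lemma 1.** *The operator $D:V\to H$ is closed and bijective, and $\|u\|_{W^{1,2}}\le M\|Du\|$. We have $\Delta_S=D^*D$. Its spectrum is discrete, with eigenvalues $\lambda_n\ge n/M$ for $n\ge1$.*

*Proof.* In any holomorphic coordinate $x$, write $\omega=\phi\,dx$ and $u\sqrt{dz}=\tilde u\sqrt{dx}$. Then
$$\|u\|^2=\int|\tilde u|^2|\phi|\,d^2x,\qquad \|Du\|^2=\int|\tilde u_{\bar x}|^2|\phi|^{-1}d^2x.\tag{4}$$
Choose a smooth conformal metric $\rho^2|dx|^2\ge|\omega|^2$. Replacing $|\phi|$ by $\rho$ in (4) gives ordinary $L^2$ norms, with
$$\|u\|\le\|u\|_\rho,\qquad \|\bar\partial u\|_\rho\le\|Du\|.\tag{5}$$

By Riemann–Roch, $h^1(C)=h^0(C)=0$. So $\bar\partial:W^{1,2}\to L^2_\rho(C\otimes\bar K)$ is an isomorphism. The equation $Du=f$ reads $\bar\partial u=f\bar\omega$, and $\|f\bar\omega\|_\rho\le\|f\|$. Hence for $f\in H$ it has a unique solution $u\in V$, and $\|u\|_{W^{1,2}}\le M\|f\|$. Thus $D^{-1}$ is compact on $H$, $D$ is closed, and $D^*D$ is positive and self-adjoint with discrete spectrum.

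By (5) and min–max, $\lambda_n$ is at least the $n$-th eigenvalue of the positive operator $\bar\partial^*\bar\partial$ for the smooth metric. Weyl's law gives $\lambda_n\ge n/M$.

For $\varphi\in C_c^\infty(X^\circ;C)$ we have $D^*\varphi=-\varphi_z$, so $D^*D$ extends $-\partial_z\partial_{\bar z}$. By the Cauchy–Pompeiu formula on $X$, the kernel of $D^{-1}$ is $-S/\pi$. The identities
$$(D^*D)^{-1}=D^{-1}(D^{-1})^*,\qquad (D^*D)^{-1}D^*\varphi=D^{-1}\varphi$$
are therefore the two relations (1). ∎

## 4. The heat kernel on a flat disc

Let $u_n$ be an orthonormal eigenbasis of $\Delta_S$. By interior elliptic estimates, each derivative of $u_n$ grows at most polynomially in $\lambda_n$ on compact subsets of $X^\circ$. So for $t>0$ the heat kernel
$$p_t(z,w)=\sum_n e^{-t\lambda_n}u_n(z)\overline{u_n(w)}$$
converges locally uniformly with all derivatives, and these decay exponentially as $t\to\infty$. Define two functions on $X^\circ$:
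$$e_t=\sum_n e^{-t\lambda_n}|u_n|^2-\frac1{\pi t},\qquad h_t=\sum_n e^{-t\lambda_n}\,\partial_zu_n\,\overline{\partial_{\bar z}u_n}.$$

**Lemma 2.** *(i) At the centre of an embedded flat disc $U\subset X^\circ$ of radius $d$,*
$$|e_t|+|\partial_te_t|+|h_t|\le Mt^N\qquad(0<t\le1),$$
*where $M$ depends only on $N$ and $d$.*

*(ii) With absolute and locally uniform convergence on $X^\circ$,*
$$\int_0^\infty\partial_te_t\,dt=0,\qquad\int_0^\infty h_t\,dt=\frac T\pi.$$

*Proof.* The heat kernel of the plane is $p_t^0=(\pi t)^{-1}e^{-|z-w|^2/t}$. It satisfies
$$\partial_wp^0_t=\frac{\bar z-\bar w}{t}\,p_t^0,\qquad \partial_z\partial_wp^0_t=-\frac{(\bar z-\bar w)^2}{t^2}\,p_t^0.\tag{6}$$
On $U\times U$, put $r_t=p_t-p_t^0$ for $t>0$ and $r_t=0$ for $t\le0$. Then $e_t=r_t|_{w=z}$ and $h_t=\partial_z\partial_wr_t|_{w=z}$.

(i) Both $p_t$ and $p_t^0$ are kernels of contractions on $L^2(U)$ that tend strongly to the identity as $t\downarrow0$. A test function on $U\times U$ is the kernel of a trace-class operator. Hence, as distributions, the $r_t$ are bounded independently of $t$ and of the surface, and they tend to $0$ as $t\downarrow0$.

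So $r$ has no jump at $t=0$, and the heat equation
$$2\partial_tr=(\partial_z\partial_{\bar z}+\partial_w\partial_{\bar w})r$$
holds distributionally on all of $\mathbb R\times U\times U$. By hypoellipticity $r$ is smooth, with local bounds on its derivatives that do not depend on the surface. Since $r=0$ for $t\le0$, Taylor's formula in $t$ shows that every derivative of $r$ is $O(t^N)$. This proves (i).

(ii) As $t\to\infty$ we have $e_t\to0$ and $\partial_te_t=O(t^{-2})$. With (i), this gives the first integral.

By (6), $\partial_wr_t$ and its spatial derivatives are also $O(t^{-2})$ as $t\to\infty$. So $\int_0^\infty\partial_wr_t\,dt$ is smooth on $U\times U$ and may be differentiated under the integral. For $z\ne w$, (1) and (6) give
$$\int_0^\infty\partial_wr_t\,dt=\partial_wG(z,w)-\frac1{\pi(z-w)}=-\frac1\pi\left(S(z,w)-\frac1{w-z}\right).$$
Apply $\partial_z$, let $w\to z$, and use (2). ∎

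## 5. Deformations away from the zeros

Let $\eta=\alpha\,dz+\mu\,d\bar z$ be a smooth closed complex one-form with compact support in $X^\circ$. For small real $\varepsilon$, put
$$\omega_\varepsilon=\omega+\varepsilon\eta.$$
A dot will denote $\partial_\varepsilon$ at $\varepsilon=0$.

Keep the old charts near $Z$. Elsewhere replace each flat coordinate $z$ by $z+\varepsilon\int\eta$. This defines a Riemann surface $X_\varepsilon$ on which $\omega_\varepsilon$ is holomorphic, with the same zeros and orders as $\omega$.

The transition maps change only by translations of the flat coordinates, so their derivatives do not change. The transition functions of $C$ are square roots of these derivatives, so they also define a spin bundle $C_\varepsilon$ on $X_\varepsilon$. As a smooth bundle $C_\varepsilon=C$, with the frame $\sqrt{\omega_\varepsilon}$ corresponding to $\sqrt\omega$. The family $(X_\varepsilon,C_\varepsilon)$ is continuous (even holomorphic, if $\varepsilon$ is taken complex). So its half-integer characteristic stays equal to $\delta$, and $\theta[\delta](0)$ stays nonzero.

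The periods of $\omega_\varepsilon$ are $\nu_\gamma+\varepsilon\int_\gamma\eta$. Since $H^1_c(X^\circ;\mathbb C)=H^1(X,Z;\mathbb C)$, **every real line through $(X,\omega)$ in period coordinates arises locally in this way.**

Let $\Delta_\varepsilon$ and $A_\varepsilon$ be the Szegő Laplacian and the area of the deformed surface, and set
$$R_\varepsilon(t)=\operatorname{Tr}e^{-t\Delta_\varepsilon}-\frac{A_\varepsilon}{\pi t},\qquad R=R_0.$$

**Lemma 3.** *The function $R_\varepsilon(t)$ is differentiable in $\varepsilon$, and*
$$\dot R(t)=2t\operatorname{Re}\int_X(\mu\,h_t-\alpha\,\partial_te_t)\,dA.\tag{7}$$
*For every $N$, uniformly in small $\varepsilon$ and in $t>0$,*
$$|\partial_\varepsilon R_\varepsilon(t)|\le M\min(t^N,t^{-1}).\tag{8}$$

*Proof.* The new area form is $J_\varepsilon\,dA$, where $J_\varepsilon=|1+\varepsilon\alpha|^2-|\varepsilon\mu|^2$. The new operator $D_\varepsilon$ is determined by $\omega_\varepsilon\wedge du=(D_\varepsilon u)\,\omega_\varepsilon\wedge\bar\omega_\varepsilon$. Its domain is still $V$, because nothing has changed near $Z$. So $\Delta_\varepsilon$ is the operator in $L^2(J_\varepsilon\,dA)$ associated with the form
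$$q_\varepsilon(u)=\int\left|(1+\varepsilon\alpha)u_{\bar z}-\varepsilon\mu\,u_z\right|^2J_\varepsilon^{-1}\,dA,\qquad u\in V.$$

Give $V$ the norm $\|Du\|$. By the $W^{1,2}$ bound in Lemma 1, $V$ embeds compactly in $H$, and $q_\varepsilon$ is a convergent power series of bounded forms on $V$. Multiplication by $J_\varepsilon^{1/2}$ identifies $L^2(J_\varepsilon\,dA)$ with $H$. It preserves $V$ and is analytic in $\varepsilon$ there, since $J_\varepsilon=1$ near $Z$. The Rellich–Kato theorem therefore gives analytic eigenvalues, with
$$\partial_\varepsilon\lambda_n=(\partial_\varepsilon q_\varepsilon)(u_n)-\lambda_n\int|u_n|^2\,\partial_\varepsilon J_\varepsilon\,dA.$$
In particular $|\partial_\varepsilon\lambda_n|\le M\lambda_n$, so $\lambda_n(\varepsilon)\ge n/M$ uniformly. Hence the heat trace can be differentiated term by term, and its derivative decays exponentially as $t\to\infty$. This proves (8) for $t\ge1$.

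At $\varepsilon=0$ we have $\dot J=2\operatorname{Re}\alpha$, and the terms containing $\alpha$ cancel in $\dot q$. Thus
$$\dot\lambda_n=-2\operatorname{Re}\int\left(\mu\,\partial_zu_n\,\overline{\partial_{\bar z}u_n}+\alpha\lambda_n|u_n|^2\right)dA.$$
Multiply by $-te^{-t\lambda_n}$ and sum over $n$:
$$\partial_\varepsilon\big|_{0}\operatorname{Tr}e^{-t\Delta_\varepsilon}=2t\operatorname{Re}\int\left(\mu\,h_t-\alpha\,\partial_te_t+\frac{\alpha}{\pi t^2}\right)dA.$$
The last term contributes $\dot A/(\pi t)$, which proves (7).

Finally, apply (7) with $(X_\varepsilon,\omega_\varepsilon)$ as the base surface. The coefficients of $\eta$ remain bounded, and the points of $\operatorname{supp}\eta$ remain centres of flat discs of a fixed radius. So Lemma 2(i) gives (8) for $t\le1$. ∎

## 6. Proof of the theorem

### (a) Rescaling gives the heat expansion

Near $P_k$ let $z_k=\int_{P_k}\omega$, so that $|z_k|$ is the distance to $P_k$. Let $\chi$ be a real cut-off function with small support, equal to $1$ near $0$. Take
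$$f=\sum_k\chi(|z_k|)\,z_k,\qquad \eta=\omega-df.\tag{9}$$
This $\eta$ is closed and vanishes near $Z$. Outside $\operatorname{supp}f$ we have $\omega_\varepsilon=(1+\varepsilon)\omega$, and near $P_k$,
$$\omega_\varepsilon=(1+\varepsilon)\,d\left[\left(1-\tfrac{\varepsilon}{1+\varepsilon}\chi(|z_k|)\right)z_k\right].$$
So $\omega_\varepsilon$ is the pull-back of $(1+\varepsilon)\omega$ under the radial diffeomorphism that multiplies the distance to $P_k$ by $1-\frac\varepsilon{1+\varepsilon}\chi$. This diffeomorphism is isotopic to the identity, so it preserves the marking. Hence
$$(X_\varepsilon,\omega_\varepsilon,C_\varepsilon)\cong(X,(1+\varepsilon)\omega,C).$$

By (4), the eigenvalues are divided by $(1+\varepsilon)^2$, while the area is multiplied by $(1+\varepsilon)^2$. Therefore
$$R_\varepsilon(t)=R\left(t/(1+\varepsilon)^2\right),\qquad \dot R(t)=-2tR'(t).$$
Now (8) says that $R'(t)=O(t^N)$ for every $N$. So $R$ has a limit $\kappa$ at $0$, and $R(t)=\kappa+O(t^N)$.

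For $\operatorname{Re}s>1$, the Mellin transform gives
$$\Gamma(s)\zeta(s)=\frac A{\pi(s-1)}+\frac\kappa s+\int_0^1(R-\kappa)\,t^{s-1}dt+\int_1^\infty\operatorname{Tr}e^{-t\Delta_S}\,t^{s-1}dt.$$
Both integrals are entire in $s$. With Lemma 1, this proves (a).

For $\operatorname{Re}s<1$, the first and last terms combine to $\int_1^\infty R\,t^{s-1}dt$. With $\gamma_E$ denoting Euler's constant, we obtain $\zeta(0)=\kappa$ and
$$\zeta'(0)=\gamma_E\kappa+\int_0^1(R-\kappa)\frac{dt}t+\int_1^\infty R\,\frac{dt}t.\tag{10}$$

### (b) Variation of the determinant

Now let $\eta$ be any form as in §5. By (8), $R_\varepsilon(t)-R(t)\to0$ as $t\to0$, so $\kappa$ does not depend on $\varepsilon$. The same bound allows us to differentiate (10) under the integral. By (7) and Lemma 2(ii),
$$\partial_\varepsilon\big|_0\log\det\Delta_\varepsilon=-\int_0^\infty\dot R(t)\frac{dt}t=-\frac2\pi\operatorname{Re}\int_X\mu T\,dA=\operatorname{Re}\frac1{\pi i}\int_XT\omega\wedge\eta.\tag{11}$$
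The last equality uses $\omega\wedge\eta=-2i\mu\,dA$.

In the fundamental polygon write $\eta=dF$ with $F(P_1)=0$. Near $P_k$, for $k\ge2$, the function $F$ equals the constant $\int_{l_k}\eta$. Apply Stokes' theorem to $T\omega\wedge\eta=-d(FT\omega)$ on the polygon with small discs about $Z$ removed. This gives Riemann's bilinear relation
$$\int_XT\omega\wedge\eta=\sum_\gamma\left(\int_\gamma\eta\right)\oint_{\gamma^\dagger}T\omega=\sum_\gamma\dot\nu_\gamma\oint_{\gamma^\dagger}T\omega.$$
Comparing (11) with (3), we find
$$\partial_\varepsilon\big|_0\log\det\Delta_\varepsilon=\partial_\varepsilon\big|_0\log\left|\theta^2/\tau_B\right|.$$
Thus $c=\det\Delta_S\,|\tau_B|/|\theta|^2$ has zero derivative at every point along every line in period coordinates. It is therefore locally constant, which proves (b).

### (c) The constant

Marked pairs $(X,\omega)$ form the Hodge bundle over Torelli space, a connected complex manifold. No even theta constant vanishes identically on it. The conditions that the zeros be simple and that $\theta[\delta](0)\ne0$ remove a proper analytic subset, so they leave a connected set. On this set $|\tau_B|$ is single-valued [12, Theorem 1]. Hence $c$ takes a single value $c_\delta$ for each even $\delta$.

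Fix a pair $(X,\omega)$ with simple zeros on which no even theta constant vanishes. Change its marking by $\sigma\in Sp(2g,\mathbb Z)$. This relabels the even spin bundles by $\delta\mapsto\sigma\delta$ and leaves their determinants unchanged. By the transformation law for theta functions [9], the absolute values of their theta constants are all multiplied by the same factor. Since $\tau_B$ does not involve $\delta$, the positive ratio $c_{\sigma\delta}/c_\delta$ is independent of $\delta$.

The product of these ratios over all even $\delta$ is $1$, so each ratio is $1$. As $Sp(2g,\mathbb Z)$ acts transitively on even characteristics, all the $c_\delta$ coincide. ∎

**Remark (the value of $\kappa$).** Let the cone angle at $P_k$ be $2\pi n_k$. For the rescaling (9), the left side of (11) is $-2\zeta(0)=-2\kappa$. On the right, $T\omega\wedge\eta=d(fT\omega)$, so Stokes' theorem gives $\kappa=\operatorname{Re}\sum_k\operatorname{Res}_{P_k}(z_kT\omega)$. In a coordinate with $z_k=x^{n_k}$, the transformation law of $S_B$ gives $T\omega^2=\left(\frac{n_k^2-1}{24x^2}+O(1)\right)dx^2$. Therefore
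$$\kappa=\frac1{24}\sum_k\left(n_k-\frac1{n_k}\right),$$
which equals $(g-1)/8$ for simple zeros.
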